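# A short proof of Lee's theorem on honeycomb point scatterers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee's theorem states that the Laplacian with identical point interactions on a honeycomb lattice has Dirac cones and at most two spectral gaps. We give a short proof. One explicit family of sine waves gives the bound on the gaps, and one rotation identity gives the shape of the cones. We also settle the positivity of the slopes, which the original paper asserts without proof. By Hopf's lemma on an equilateral triangle, the lowest cone has positive slope for every coupling. The slope of the second cone vanishes for exactly one coupling.

## 1. The theorem

Identify $\mathbb R^2$ with $\mathbb C$. Write $x=x_1+ix_2$, let $p\cdot x$ be the Euclidean inner product, and put $\omega=e^{2\pi i/3}$. Let

$$
\Lambda=\tfrac{4\pi}{3}\mathbb Z[\omega],\qquad b=\tfrac{4\pi i}{3\sqrt3},\qquad X=\Lambda\cup(b+\Lambda).
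$$

The set $X$ is the honeycomb. The dual lattice is $\Lambda^*=(1-\omega)\mathbb Z[\omega]$, and $K=1$ is a corner of the Brillouin zone. This normalization loses nothing, since a dilation only rescales the energy and shifts the coupling constant.

Fix a coupling $\alpha\in\mathbb R$. The point interaction Hamiltonian $H$ is defined as follows. For $\psi,\phi\in L^2(\mathbb R^2)$, the equation $H\psi=\phi$ means that there are numbers $q_y$ with

$$
-\Delta\psi=\phi+\sum_{y\in X}q_y\delta_y,\qquad
\psi(x)=q_y\Big(\alpha-\frac{\log|x-y|}{2\pi}\Big)+o(1)\quad\text{as }x\to y\in X. \tag{1}
$$

The same conditions define $H(k)$ on the space $L^2_k$ of locally square integrable functions satisfying $\psi(x+y)=e^{ik\cdot y}\psi(x)$ for $y\in\Lambda$. These operators are self-adjoint, and $H$ is the direct integral of the $H(k)$ over $k\in\mathbb R^2/\Lambda^*$ [1, Chapter III.4]. This is all we take from the theory of point interactions.

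Let $\lambda_1(k)\le\lambda_2(k)\le\cdots$ be the eigenvalues of $H(k)$. Every corner of the Brillouin zone is congruent to $\pm K$, and complex conjugation gives $\lambda_j(-k)=\lambda_j(k)$. So it suffices to treat the corner $K$.

The set $P=K+\Lambda^*$ is invariant under $p\mapsto\omega p$ and $p\mapsto\bar p$. For $p\in P$, the number $|p|^2$ is an integer congruent to $1$ modulo $3$. Its values below $13$ are $1$ (at the three points $\omega^j$), $4$ (at the three points $-2\omega^j$) and $7$ (at six points). Put

$$
D(\lambda)=\sum_{p\in P}\frac{1}{(|p|^2-\lambda)^2},\qquad
S(\lambda)=\sum_{p\in P}\frac{p_1\cos(p\cdot b)}{(|p|^2-\lambda)^2},\qquad
c(\lambda)=\frac{2|S(\lambda)|}{D(\lambda)}.
$$

**Theorem.** *Statements (a)–(c) hold for every $\alpha\in\mathbb R$.*

**(a)** *We have*
$$\lambda_1(K)=\lambda_2(K)<\lambda_3(K)=1<\lambda_4(K)=\lambda_5(K)<4\le\lambda_6(K).$$
*For $j\in\{1,4\}$ and $\mu=\lambda_j(K)$, as $\kappa\to0$,*
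$$
\lambda_j(K+\kappa)=\mu-c(\mu)|\kappa|+O(|\kappa|^2),\qquad
\lambda_{j+1}(K+\kappa)=\mu+c(\mu)|\kappa|+O(|\kappa|^2).
$$

**(b)** *The spectrum consists of at most three disjoint intervals:*
$$
\sigma(H)=[\lambda_1(0),\max\lambda_2]\ \cup\ [\min\lambda_3,\max\lambda_3]\ \cup\ [\min\lambda_4,\infty).
$$

**(c)** *The lowest cone is nondegenerate: $c(\lambda_1(K))>0$.*

**(d)** *There is exactly one $\alpha\in\mathbb R$ for which $c(\lambda_4(K))=0$.*

### Previous results

Dirac cones were found by Wallace [8] in the tight-binding model of graphene. For Schrödinger operators they were obtained by Grushin [5] at weak coupling, and by Fefferman and Weinstein [3] for generic smooth honeycomb potentials. Berkolaiko and Comech [2] gave a simpler proof based on symmetry. Their general theorem leaves the exact multiplicity and the nonvanishing of the slope to be checked. For suitable bounded potentials they check both outside a discrete set of couplings. Small impenetrable obstacles are treated in [7].

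For point interactions, the main theorem of Lee [6] consists of (a), with remainder $o(|\kappa|)$, and (b). These are Theorems 3.9 and 3.11 of the arXiv version, whose numbering we use. The symmetry hypothesis there (Proposition 3.1) says that all sites of $X$ have the same coupling, so the operators are exactly those defined by (1). I know of no other proof.

Lee's proof finds the perturbed eigenvalues by a residue calculation. It finds the unperturbed ones by a three-case Laurent expansion of the resolvent. For (b) it combines a quoted interlacing inequality with a comparison of the multiplicities of all free eigenvalues at $0$ and $K$. Lemma 3.8 of [6] also states that the slopes are positive, but its proof only computes them.

### What is new

- **A shorter proof of (a) and (b), in §§2–4.** It uses no residues and no expansion of the resolvent at free eigenvalues. Interlacing alone numbers the bands, and the sine waves of §4 replace the comparison of multiplicities.
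- **A proof of (c), in §5.** Without (c), the expansion in (a) does not show that a genuine cone exists.
- **Part (d), in §6.** It shows that the positivity claim in [6] is false for the second cone at one coupling and true at all others.

The reduction to a $2\times2$ matrix is Krein's standard method [1], and we derive it below. It is also classical that free waves vanishing at the scatterers remain eigenfunctions [1]. The triangle inequality argument for the bottom of the spectrum follows [6], and the use of rotation symmetry follows [2, 3, 6].

## 2. The secular equation

Let $A$ be the area of a cell of $\Lambda$. Let $E_1(k)\le E_2(k)\le\cdots$ be the free eigenvalues $|p|^2$, $p\in k+\Lambda^*$. For real $\lambda$ different from all $E_j(k)$, define $g=g_{\lambda,k}\in L^2_k$ by

$$
g(x)=\frac1A\sum_{p\in k+\Lambda^*}\frac{e^{ip\cdot x}}{|p|^2-\lambda},
\qquad\text{so that}\qquad
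(-\Delta-\lambda)g=\sum_{y\in\Lambda}e^{ik\cdot y}\delta_y. \tag{2}
$$

This function is smooth off $\Lambda$ and has logarithmic singularities on $\Lambda$. Set

$$
d(\lambda,k)=\lim_{x\to0}\Big(g(x)+\frac{\log|x|}{2\pi}\Big),\qquad
f(\lambda,k)=g(b),\qquad
Q=\begin{pmatrix}d&\bar f\\ f&d\end{pmatrix}.
$$

Since $g(-x)=\overline{g(x)}$, the number $d$ is real. So $Q$ is Hermitian, with eigenvalues $d\pm|f|$.

The periodic function $e^{-ik\cdot x}g_{\lambda,k}-g_{-1,0}$ has Fourier coefficients $O(|\xi|^{-3})$, $\xi\in\Lambda^*$. The same bound holds for their derivatives in $(\lambda,k)$, locally uniformly. Evaluating this series at $0$ and at $b$ shows that $d$ and $f$ are smooth and can be differentiated term by term. As $b_1=0$, we obtain

$$
A\,\partial_\lambda d=\sum_{p\in k+\Lambda^*}\frac1{(|p|^2-\lambda)^2},\qquad
A\,\partial_{k_1}f=-2\sum_{p\in k+\Lambda^*}\frac{p_1e^{ip\cdot b}}{(|p|^2-\lambda)^2}. \tag{3}
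$$

**Eigenvalues.** Let $R$ be the free resolvent on $L^2_k$ at $\lambda$. Define the injective map $B:\mathbb C^2\to L^2_k$ by $Bq=q_0\,g+q_b\,g(\cdot-b)$. Its adjoint is $B^*\phi=(R\phi(0),R\phi(b))$. By (1), the equation $(H(k)-\lambda)\psi=\phi$ says exactly that

$$
\psi=R\phi+Bq,\qquad (\alpha-Q)q=B^*\phi .
$$

Taking $\phi=0$ gives the following criterion.

> **(∗)** The multiplicity of $\lambda$ as an eigenvalue of $H(k)$ is the number of signs for which $d(\lambda,k)\pm|f(\lambda,k)|=\alpha$.

If neither equation holds, then

$$
(H(k)-\lambda)^{-1}=R+B(\alpha-Q)^{-1}B^*. \tag{4}
$$

**The bottom of the spectrum.** For $\lambda<0$, let $G_\lambda(x)=G_{-1}(|\lambda|^{1/2}x)$ be the positive, exponentially decaying fundamental solution of $-\Delta-\lambda$ on $\mathbb R^2$. Then $g=\sum_{y\in\Lambda}e^{ik\cdot y}G_\lambda(\cdot-y)$. Hence, with an absolute constant $C$,

$$
d=C-\frac{\log|\lambda|}{4\pi}+\sum_{y\in\Lambda\setminus\{0\}}e^{ik\cdot y}G_\lambda(y),\qquad
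f=\sum_{y\in\Lambda}e^{ik\cdot y}G_\lambda(b-y).
$$

The triangle inequality gives

$$
d(\lambda,k)+|f(\lambda,k)|\le h(\lambda):=d(\lambda,0)+|f(\lambda,0)|,
\qquad \lim_{\lambda\to-\infty}h(\lambda)=-\infty. \tag{5}
$$

By (3), $h(\lambda)\to+\infty$ as $\lambda\uparrow0$. So the equation $h=\alpha$ has a least root $\lambda_0<0$, and $\lambda_0$ is an eigenvalue of $H(0)$ by (∗). For $\lambda<\lambda_0$, the matrix $\alpha-Q$ is positive definite for every $k$. Therefore

$$
\min\lambda_1=\lambda_1(0)=\lambda_0. \tag{6}
$$

**Interlacing and continuity.** Fix $\lambda<\lambda_0$. Then (4) is the sum of the positive compact operator $R$ and a nonnegative operator of rank two. So $H(k)$ has discrete spectrum, and the min–max principle gives

$$
\lambda_j(k)\le E_j(k)\le\lambda_{j+2}(k)\qquad(j\ge1). \tag{7}
$$

After conjugation by $e^{ik\cdot x}$, the right side of (4) is norm continuous in $k$. So each $\lambda_j$ is continuous, and its range $J_j$ is a compact interval. These intervals tend to infinity by (7), and hence $\sigma(H)=\bigcup_jJ_j$.

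## 3. The cones: proof of (a)

The point

$$
y_0=b-\omega b=\tfrac{4\pi}3e^{i\pi/3}
$$

lies in $\Lambda$, and $K\cdot y_0=2\pi/3$. By (2) we have $g_{\lambda,k}(x)=g_{\lambda,\omega k}(\omega x)$. Since $\omega K\equiv K$ modulo $\Lambda^*$, it follows that

$$
d(\lambda,K+\omega\kappa)=d(\lambda,K+\kappa),\qquad
f(\lambda,K+\omega\kappa)=\omega\,e^{i(\omega\kappa)\cdot y_0}f(\lambda,K+\kappa). \tag{8}
$$

**Order zero.** At $\kappa=0$, (8) gives $f(\lambda,K)=0$. By (3), the function $d(\cdot,K)$ has the positive derivative $D/A$, which has double poles at $1$ and $4$. Together with (5), this shows that $d(\cdot,K)$ maps each of $(-\infty,1)$ and $(1,4)$ bijectively onto $\mathbb R$.

By (∗), each of these two intervals contains exactly one eigenvalue of $H(K)$, and that eigenvalue is double. Since $E_1(K)=E_3(K)=1$ and $E_4(K)=4$, (7) gives $\lambda_3(K)=1$ and $\lambda_6(K)\ge4$. This proves the ordering in (a).

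**Order one.** By (8), the gradient $\nabla_kd(\lambda,K)$ is invariant under rotation by $2\pi/3$, so it is zero. Also by (8), the differential of $f(\lambda,\cdot)$ at $K$ is a real-linear map $\mathbb C\to\mathbb C$ that commutes with multiplication by $\omega$. It is therefore complex-linear. By (3) and the symmetry $p\mapsto\bar p$, it is

$$\kappa\mapsto-\frac{2S(\lambda)}{A}\,\kappa.$$

Let $\mu=\lambda_j(K)$ with $j\in\{1,4\}$. At the point $(\mu+\varepsilon,K+\kappa)$, Taylor's formula now gives

$$
d\pm|f|-\alpha=\frac{D(\mu)}A\big(\varepsilon\pm c(\mu)|\kappa|\big)+O(\varepsilon^2+|\kappa|^2).
$$

For a large fixed $M$ and small $\kappa\neq0$, this expression changes sign on the interval $\big|\varepsilon\pm c(\mu)|\kappa|\big|\le M|\kappa|^2$. By (∗), $H(K+\kappa)$ therefore has two eigenvalues $\mu\mp c(\mu)|\kappa|+O(|\kappa|^2)$, counted with multiplicity. By continuity, only $\lambda_j(K+\kappa)$ and $\lambda_{j+1}(K+\kappa)$ are close to $\mu$. This proves (a). ∎

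## 4. The spectrum: proof of (b)

Every point of $X$ has its first coordinate in $\frac{2\pi}3\mathbb Z$. So for each $t\in\mathbb R$ the wave

$$
\sin(3x_1/2)\,e^{itx_2}
$$

vanishes on $X$. It lies in $L^2_k$ for $k=\frac32+it$, because $3\in\Lambda^*$. It satisfies (1) with all $q_y=0$, so it is an eigenfunction of $H(k)$ with eigenvalue $\frac94+t^2$. Hence

$$[\tfrac94,\infty)\subset\sigma(H).$$

The band $J_4$ meets this half-line, because $\lambda_4(0)\ge E_2(0)=3$ by (7). So $\sigma(H)$ contains $[\min\lambda_4,\infty)$, which in turn contains every $J_j$ with $j\ge4$.

Finally, $J_1$ meets $J_2$ by (a), so $J_1\cup J_2=[\lambda_1(0),\max\lambda_2]$ by (6). The only remaining band is $J_3$. ∎

## 5. The lowest cone is nondegenerate: proof of (c)

We show that $S(\lambda)>0$ for every $\lambda<1$. Put

$$
u(x)=\sum_{p\in P}\frac{\sin(p\cdot x)}{(|p|^2-\lambda)^2},\qquad
v=(-\Delta-\lambda)u=A\operatorname{Im}g_{\lambda,K}.
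$$

The function $u$ is $C^1$, and $S(\lambda)=\partial_{x_1}u(b)$.

Using the coordinates $s=x_1$ and $t=\omega\cdot x$, let

$$T=\{s>0,\ t>0,\ s+t<2\pi\}.$$

This is the equilateral triangle with vertices $0$, $3b$, $-3\omega b$ and centre $y_0$. The point $b$ lies in the interior of the side $s=0$, where $\partial_{x_1}$ is the inward normal derivative. We need three facts.

1. *The first Dirichlet eigenvalue of $T$ is $1$.* Indeed, the function
$$\sum_{j=0}^2\sin(\omega^j\cdot x)=4\sin\tfrac s2\,\sin\tfrac t2\,\sin\tfrac{s+t}2$$
is a positive Dirichlet eigenfunction with eigenvalue $1$.

2. *Near $\overline T$ we have $(-\Delta-\lambda)v=\frac{\sqrt3}2A\,\delta_{y_0}$.* By (2), the left side equals $A\sum_{y\in\Lambda}\sin(K\cdot y)\delta_y$. The circumradius of $T$ equals the minimal distance in $\Lambda$, so the only lattice points in $\overline T$ are $y_0$ and the vertices. At the vertices, $K\cdot y\in\{0,2\pi\}$. In particular, $u$ and $v$ are smooth near $\overline T\setminus\{y_0\}$, and $v\to+\infty$ at $y_0$.

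3. *Both $u$ and $v$ vanish on $\partial T$.* The symmetries of $P$ make $u$ odd in $x_1$ and invariant under $x\mapsto\omega x$. Also, $u$ has period $3b$, since $3b\in\Lambda$ and $K\cdot b=0$. Each side of $T$ passes through $0$ or $3b$ in one of the directions $i\omega^j$. Hence $u$, and therefore $v$, is odd under reflection in each side.

Test the equation in fact 2 against $w=\min(v,0)\in H^1_0(T)$, which vanishes near $y_0$. This gives $\int_T|\nabla w|^2\le\lambda\int_Tw^2$. Since $\lambda<1$, fact 1 forces $w=0$, so $v\ge0$ in $T$. Testing $(-\Delta-\lambda)u=v$ against $\min(u,0)$ gives $u\ge0$ in the same way.

Thus $u\ge0$, $u\not\equiv0$ and $(-\Delta+|\lambda|)u\ge0$ on the connected set $T\setminus\{y_0\}$. By the strong maximum principle and Hopf's lemma [4, Theorem 3.5 and Lemma 3.4], such a function is positive, and its inward normal derivative is positive at every smooth boundary point where it vanishes. Therefore $S(\lambda)=\partial_{x_1}u(b)>0$. ∎

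This completes the proof of Lee's theorem.

## 6. The second cone: proof of (d)

By §3, the map $\alpha\mapsto\lambda_4(K)$ is a bijection from $\mathbb R$ onto $(1,4)$. So we must show that $S$ has exactly one zero in $(1,4)$. Since $\omega^{\pm1}\cdot b=\pm2\pi/3$, separating the six shortest vectors of $P$ gives

$$
S(\lambda)=\frac{3/2}{(\lambda-1)^2}-\frac{3}{(4-\lambda)^2}+\sum_{|p|^2\ge7}\frac{p_1\cos(p\cdot b)}{(|p|^2-\lambda)^2}.
$$

Hence $S\to+\infty$ as $\lambda\downarrow1$ and $S\to-\infty$ as $\lambda\uparrow4$, so a zero exists.

For uniqueness we show that $S'<0$ on $(1,4)$. By convexity, $(\lambda-1)^{-3}+(4-\lambda)^{-3}\ge\frac{16}{27}$ there. Therefore

$$
\tfrac12S'(\lambda)\le-\frac{24}{27}+\sum_{|p|^2\ge7}\frac{|p|}{(|p|^2-4)^3}.
$$

The six points with $|p|^2=7$ contribute $6\sqrt7/27<16/27$ to the sum. All other points have $|p|^2=3m+4$ with $m\ge3$.

Since $p_1\in1+\frac32\mathbb Z$, a circle $|p|=r\ge2$ contains at most $2(\frac43r+1)\le4r$ points of $P$. So the other points contribute at most

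$$
\sum_{m\ge3}\frac{4(3m+4)}{27m^3}\le\frac4{27}\int_2^\infty\Big(\frac3{m^2}+\frac4{m^3}\Big)\,dm=\frac8{27}.
$$

Thus $S'<0$. ∎

At the exceptional coupling, the fourth and fifth bands still touch at $K$. By (a), they separate only by $O(|k-K|^2)$.

**Remark on the hypothesis.** The introduction of [6] speaks of any symmetric self-adjoint operator that acts as the Laplacian away from $X$. As in the theorems it refers to, this must mean the local interactions (1).

To see why, let $\alpha$ depend on $k$ as a step function invariant under rotation by $\pi/3$. The direct integral of the resulting fibres has the honeycomb symmetries and acts as the Laplacian off $X$. By (∗) and (5), $\lambda_1$ and $\lambda_2$ tend to $-\infty$ uniformly in $k$ as $\alpha\to-\infty$, while $\lambda_3\ge0$ by (7). Widely separated negative values of the step function therefore produce arbitrarily many gaps.

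## References

1. S. Albeverio, F. Gesztesy, R. Høegh-Krohn and H. Holden, *Solvable Models in Quantum Mechanics*, 2nd ed., AMS Chelsea, 2005.
2. G. Berkolaiko and A. Comech, Symmetry and Dirac points in graphene spectrum, *J. Spectr. Theory* 8 (2018), 1099–1147.
3. C. L. Fefferman and M. I. Weinstein, Honeycomb lattice potentials and Dirac points, *J. Amer. Math. Soc.* 25 (2012), 1169–1220.
4. D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.
5. V. V. Grushin, Multiparameter perturbation theory of Fredholm operators applied to Bloch functions, *Math. Notes* 86 (2009), 767–774.
6. M. Lee, Dirac cones for point scatterers on a honeycomb lattice, *SIAM J. Math. Anal.* 48 (2016), 1459–1488; arXiv:1402.5179.
7. W. Li, J. Lin and H. Zhang, Dirac points for the honeycomb lattice with impenetrable obstacles, *SIAM J. Appl. Math.* 83 (2023); arXiv:2206.12077.
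8. P. R. Wallace, The band theory of graphite, *Phys. Rev.* 71 (1947), 622–634.
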